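\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defs}[thm]{Definitions and notation}
\numberwithin{equation}{thm}

\newcommand{\sL}{\mathscr L}
\newcommand{\sM}{\mathscr M}
\newcommand{\db}{\bar\partial}

\begin{document}

\title[One-forms on varieties of general type]
{One-forms on varieties of general type and the $\partial\bar\partial$-lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A holomorphic one-form on a smooth projective variety of general type has a
zero, by a theorem of Hacon and Kov\'acs in the minimal case and of Popa and
Schnell in general. We give a short proof of the general statement, using one
branched cover, the $\partial\bar\partial$-lemma and Stokes' theorem.
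\end{abstract}

\maketitle

\section{Introduction}

A nonzero holomorphic one-form on a curve of genus $g\geq 2$ has $2g-2$ zeros,
counted with multiplicity. In higher dimension the corresponding count is the
top Chern number of $\Omega_X$, which may vanish for a variety of general type.
Zeros were nevertheless shown to exist on surfaces of general type
\cite{Car74}, on varieties with ample canonical bundle \cite{Zha97}, and on
threefolds of general type \cite{LZ05}.

The ample case shows where the difficulty lies. If $\theta$ has no zeros, then
the Koszul complex $(\Omega_X^\bullet,\theta\wedge)$ is exact. Twisting it by
$\omega_X$ and applying Akizuki--Nakano vanishing gives
$H^{\dim X}(X,\omega_X)=0$, which is false. However, that vanishing theorem
fails for line bundles that are only nef and big.

Hacon and Kov\'acs \cite{HK05} overcame this for smooth minimal varieties by
passing to the canonical model and using the vanishing theorem for its Du~Bois
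complex. By a separate argument they treated varieties with simple Albanese
variety, and they conjectured that neither assumption is needed. Popa and
Schnell \cite{PS14} proved the conjecture. We give a new proof of it, and so of
both theorems of \cite{HK05}.

\begin{thm}[= Theorem~\ref{gentype}]\label{intro1}
Every holomorphic one-form on a smooth projective variety of general type has
a zero.
\end{thm}

The proof in \cite{PS14} and its simplification by Wei \cite{Wei20} rely on
Hodge modules. The simplest earlier proof that we know is Villadsen's
\cite{Vil21}, recently carried over to K\"ahler manifolds by Pietig
\cite{Pie26}. It makes a base change by an isogeny of an abelian variety, takes
a resolved cyclic cover, and shows that certain higher direct images are locally
free. The last step uses Simpson's correspondence in rank one, his structure
theorem for cohomology jump loci, and Grauert's theorem.

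Of these ingredients we keep only the cover. On it, a root of a pluricanonical
form of $X$ becomes a nonzero holomorphic form $\sigma$ of top degree. If
$\theta$ has no zeros, we integrate by parts $\dim X$ times and find that
$\int\sigma\wedge\bar\sigma=0$, a contradiction. The results we quote are
resolution of singularities, Bertini's theorem, Serre vanishing, Kodaira's
lemma, and the classical Hodge theory recalled in Theorem~\ref{hodge}. Neither
the Albanese variety nor minimal model theory is used.

The same argument gives the more precise theorem of Popa and Schnell.

\begin{thm}[= Theorem~\ref{relative}]
Let $g:X\to A$ be a morphism from a smooth projective variety to an abelian
variety. If $H^0(X,\omega_X^m\otimes g^*\sM^{-1})\neq0$ for some $m>0$ and some
ample line bundle $\sM$ on $A$, then every one-form in $g^*H^0(A,\Omega_A)$ has
a zero.
\end{thm}

\begin{rem}
Several ideas below are borrowed. The Koszul complex of a one-form is the
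starting point of \cite{GL87,Zha97,HK05}. Taking a root of a pluricanonical
section, and comparing the forms that come from $X$ with all forms on the cover,
is the method of Viehweg and Zuo \cite{VZ01} as adapted in \cite{PS14}. The
repeated use of the $\partial\db$-lemma in Lemma~\ref{parts} is the standard
degeneration argument of \cite{DGMS75,GL87}. Equation \eqref{exact} says that
$\sigma$ deforms to first order in the direction of $\operatorname{Pic}^0$ given
by $\bar\theta$, a condition familiar from \cite{GL87}. What appears to be new
is that this one equation suffices, and that it follows directly from the
divisibility of $\sigma$ in Lemma~\ref{cover}. This takes the place of generic
vanishing theory.
\end{rem}

\begin{defs}
Varieties are irreducible and defined over $\mathbb C$, and $X$ always has
dimension $n\geq1$. A smooth projective variety $X$ is of \emph{general type} if
$\omega_X$ is big, and \emph{minimal} if $\omega_X$ is nef. We write $Z(\theta)$
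for the set of zeros of a one-form $\theta$. On a smooth variety $Y$, the bundle
of $(p,q)$-forms is $\Lambda^{p,q}_Y$, and $A^{p,q}(Y)$ is its space of
$C^\infty$ sections. A smooth divisor is reduced, but may be disconnected or
empty.
\end{defs}

\section{Varieties of general type}

We will deduce Theorem~\ref{intro1} from the following criterion.

\begin{thm}\label{main}
Let $X$ be a smooth projective variety and $\theta\in H^0(X,\Omega_X)$. Let $h$
be a nonzero section of a line bundle $\sL$ on $X$ whose divisor $H$ is smooth.
Assume that
\begin{enumerate}
\item[(a)] $H^0(X,\omega_X^m\otimes\sL^{-1})\neq0$ for some $m>0$, and
\item[(b)] $h\bar\theta=\db w$ for some $C^\infty$ section $w$ of $\sL$.
\end{enumerate}
Then $Z(\theta)\neq\emptyset$.
\end{thm}

Hodge theory enters only through two textbook facts.

\begin{thm}[{\cite{DGMS75}, \cite[\S6.1, Proposition~6.17]{Voi02}}]\label{hodge}
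Let $Y$ be a smooth projective variety. Every holomorphic form on $Y$ is closed.
If a form in $A^{p,q}(Y)$ is $\db$-closed and $\partial$-exact, then it equals
$\db\partial\beta$ for some $\beta\in A^{p-1,q-1}(Y)$.
\end{thm}

\begin{notation}\label{setup}
Let $f:Y\to X$ be a morphism of smooth projective varieties, both of dimension
$n$. Let $B^{p,q}$ be the space of $C^\infty$ sections of
$f^*\Omega_X^p\otimes\Lambda_Y^{0,q}$. We multiply these in the exterior algebra
of $f^*\Omega_X\oplus\Lambda^{0,1}_Y$, so that the Dolbeault operator
$\db:B^{p,q}\to B^{p,q+1}$ obeys the Leibniz rule with the usual signs. The
holomorphic bundle map $f^*\Omega_X\to\Omega_Y$ induces maps
\[
j:B^{p,q}\longrightarrow A^{p,q}(Y)
\]
that commute with wedge products and with $\db$.

A holomorphic one-form $\theta$ on $X$ defines a $\db$-closed element of
$B^{1,0}$, which we also call $\theta$. Its image $\eta=j(\theta)$ is the usual
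pull-back of $\theta$ to $Y$. If $Z(\theta)=\emptyset$, then $\theta\in B^{1,0}$
vanishes nowhere on $Y$, although $\eta$ may have zeros.
\end{notation}

We first construct the cover.

\begin{lem}\label{cover}
Let $X$, $\sL$ and $h$ be as in Theorem~\ref{main}, and assume {\rm (a)}. Then
there are a morphism $f:Y\to X$ as in \eqref{setup} and a section
$s\in H^0(Y,f^*\omega_X)$ such that the holomorphic $n$-form $\sigma=j(s)$ is
nonzero and divisible by $f^*h$. That is,
\[
\sigma=(f^*h)\,\tau\qquad\text{with}\qquad
\tau\in H^0(Y,\omega_Y\otimes f^*\sL^{-1}).
\]
\end{lem}

\begin{proof}
By (a) there is a nonzero $t\in H^0(X,\omega_X^m)$ that vanishes on $H$. In the
total space of $\omega_X$, the locus of $m$-th roots of $t$ is finite and
surjective over $X$. Let $Y$ be a projective resolution of an irreducible
component that dominates $X$, and let $f:Y\to X$ be the projection. The
tautological section $s$ of $f^*\omega_X$ satisfies $s^m=f^*t$. Since $s\neq0$
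and $f$ is generically \'etale, $\sigma\neq0$.

It remains to show that the rational section $\tau=\sigma/f^*h$ has no pole
along any prime divisor $D\subset f^{-1}(H)$, exceptional or not. Let $y$ be a
general point of $D$ and $z$ a local equation of $D$ at $y$. As $H$ is smooth,
there are coordinates $x_1,\dots,x_n$ at $f(y)$ with $h=x_1$ in a local
trivialization of $\sL$. Put $f_i=x_i\circ f$. Then $f_1=\varepsilon z^k$ with
$\varepsilon$ a unit and $k\geq1$, and
\[
\sigma=a\,df_1\wedge\dots\wedge df_n,
\]
where $a$ is the coefficient of $s$ in the frame of $f^*\omega_X$ given by
$dx_1\wedge\dots\wedge dx_n$. Since $s^m=f^*t$ vanishes on $D$, so does $a$.
Thus $z$ divides $a$, and
\[
\frac{\sigma}{f_1}
=a\Bigl(k\,\frac{dz}{z}+\frac{d\varepsilon}{\varepsilon}\Bigr)
\wedge df_2\wedge\dots\wedge df_n
\]
is holomorphic at $y$.
\end{proof}

Next comes the integration by parts. Only the case $p=0$ will be applied.

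\begin{lem}\label{parts}
In the situation of \eqref{setup}, assume that $Z(\theta)=\emptyset$. Let
$0\leq p\leq n$, and let $u\in B^{n-p,p}$ and $\alpha\in A^{p,n-p}(Y)$ satisfy
\begin{equation}\tag{$\star$}
\db u=0,\qquad \theta\wedge u=0,\qquad
\eta\wedge\alpha\ \text{ is $\db$-closed and $\partial$-exact.}
\end{equation}
Then $\int_Y j(u)\wedge\alpha=0$.
\end{lem}

\begin{proof}
As $\theta$ has no zeros, a partition of unity gives a $C^\infty$ section $\xi$
of $f^*T_X$ with $\theta(\xi)=1$. Contracting the equation $\theta\wedge u=0$
with $\xi$ gives
\[
u=\theta\wedge v,\qquad\text{where } v=\iota_\xi u\in B^{n-p-1,p}.
\]
We use descending induction on $p$. If $p=n$, then $v=0$ and so $u=0$.

Let $p<n$. By Theorem~\ref{hodge}, $\eta\wedge\alpha=\db\partial\beta$ for some
$\beta\in A^{p,n-p-1}(Y)$. Put
\[
u'=\db v\in B^{n-p-1,p+1},\qquad
\alpha'=\partial\beta\in A^{p+1,n-p-1}(Y),
\]
so that $\db u'=0$ and $\db\alpha'=\eta\wedge\alpha$. Since $\db\theta=0$ and
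$\partial\eta=\db\eta=0$, we have
\begin{align*}
\theta\wedge u'&=-\db(\theta\wedge v)=-\db u=0,\\
\db(\eta\wedge\alpha')&=-\eta\wedge\eta\wedge\alpha=0,\\
\eta\wedge\alpha'&=-\partial(\eta\wedge\beta).
\end{align*}
Hence $(u',\alpha')$ satisfies $(\star)$ with $p+1$ in place of $p$, and
$\int_Yj(u')\wedge\alpha'=0$ by induction. The form $j(v)\wedge\alpha'$ has type
$(n,n-1)$, so $d$ and $\db$ agree on it. As $j(v)$ has degree $n-1$,
\begin{align*}
d\bigl(j(v)\wedge\alpha'\bigr)
&=j(u')\wedge\alpha'+(-1)^{n-1}j(v)\wedge\eta\wedge\alpha\\
&=j(u')\wedge\alpha'+j(u)\wedge\alpha .
\end{align*}
Stokes' theorem now gives $\int_Yj(u)\wedge\alpha=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Take $f$, $s$, $\sigma$ and $\tau$ from Lemma~\ref{cover}. With $w$ as in (b),
the product $\gamma=(f^*w)\,\tau$ is an ordinary $C^\infty$ form of type $(n,0)$
on $Y$. Since $\tau$ is holomorphic,
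\begin{equation}\label{exact}
\db\gamma=(f^*h)\,\bar\eta\wedge\tau=\bar\eta\wedge\sigma .
\end{equation}
Conjugating, we see that $\eta\wedge\bar\sigma=\partial\bar\gamma$ is
$\partial$-exact. It is also $\db$-closed, because it has type $(1,n)$. Moreover
$\db s=0$ and $\theta\wedge s\in B^{n+1,0}=0$. Thus $u=s$ and
$\alpha=\bar\sigma$ satisfy $(\star)$ with $p=0$.

If $Z(\theta)$ were empty, Lemma~\ref{parts} would give
$\int_Y\sigma\wedge\bar\sigma=0$. But $\sigma$ is a nonzero holomorphic
$n$-form, so $i^{n^2}\int_Y\sigma\wedge\bar\sigma>0$.
\end{proof}

\begin{thm}\label{gentype}
If $X$ is a smooth projective variety of general type, then
$Z(\theta)\neq\emptyset$ for every $\theta\in H^0(X,\Omega_X)$.
\end{thm}

\begin{proof}
By Serre vanishing there is a very ample line bundle $\sL$ with $H^1(X,\sL)=0$,
and by Bertini's theorem a general section $h$ of $\sL$ has a smooth divisor.
Since $\omega_X$ is big, condition (a) of Theorem~\ref{main} holds by Kodaira's
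lemma \cite[Proposition~2.2.6]{Laz04}. Since $\theta$ is closed, the
$\sL$-valued $(0,1)$-form $h\bar\theta$ is $\db$-closed. It is $\db$-exact
because $H^1(X,\sL)=0$, so (b) holds as well.
\end{proof}

\section{Varieties mapping to an abelian variety}

Theorem~\ref{main} does not require $\sL$ to be ample, so we may pull it back
from another variety. This recovers \cite[Theorem~2.1]{PS14}.

\begin{thm}\label{relative}
Let $g:X\to A$ be a morphism from a smooth projective variety to an abelian
variety. Assume that $H^0(X,\omega_X^m\otimes g^*\sM^{-1})\neq0$ for some $m>0$
and some ample line bundle $\sM$ on $A$. Then $Z(g^*\vartheta)\neq\emptyset$ for
every $\vartheta\in H^0(A,\Omega_A)$.
\end{thm}

\begin{proof}
Replacing $(m,\sM)$ by $(km,\sM^k)$ for $k\gg0$, we may assume that $\sM$ is
very ample and $H^1(A,\sM)=0$. Let $h_A$ be a general section of $\sM$. The
section $h=g^*h_A$ of $\sL=g^*\sM$ is nonzero, and its divisor is smooth by
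Bertini's theorem for linear systems without base points
\cite[III.10.9]{Har77}. Condition (a) of Theorem~\ref{main} holds by assumption.
The form $h_A\bar\vartheta$ is $\db$-closed on $A$, hence $\db$-exact, and
pulling back by $g$ gives (b) for $\theta=g^*\vartheta$.
\end{proof}

\end{document}
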